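\documentclass[10pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Gel'fand's problem on incomplete manifolds]{Gel'fand's inverse problem on incomplete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gel'fand's inverse problem asks whether a space is determined by its heat kernel on a small open set. The answer is known to be positive for complete Riemannian manifolds and for compact manifolds with smooth boundary, and it has recently been extended to certain singular spaces with curvature bounds. We solve the problem for all connected Riemannian manifolds, without completeness and with no assumption on the boundary or singular set. The metric need only be locally Lipschitz, and the heat kernel may satisfy any local boundary condition, which is not known in advance. The data determine the metric completion, the measure and the boundary condition. For the minimal heat kernel they determine the manifold itself up to a polar set. We show that this is optimal, and that uniqueness fails for non-local boundary conditions.
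\end{abstract}

\maketitle

\section{Introduction}

The recovery of a space from local spectral measurements goes back to a problem of Gel'fand \cite{Gelfand} from 1954. In its geometric form, one is given the heat kernel
\begin{equation}\label{Eqn:Data}
p_t(x,y) \quad\text{for $t>0$ and $x,y\in U$,}
\end{equation}
on an arbitrarily small open subset $U$ of an unknown space, and one asks whether this determines the space up to isometry. For compact manifolds with smooth boundary, the problem was solved by the boundary control method of Belishev \cite{Belishev} and Belishev-Kurylev \cite{BK}, combined with the unique continuation theorem of Tataru \cite{Tataru}; see \cite{KKL}, and \cite{AKKLT} for less regular metrics. Closed manifolds were treated by Krupchyk-Kurylev-Lassas \cite{KrKL}, and general complete manifolds by Helin-Lassas-Oksanen-Saksala \cite{HLOS}. Beyond these, uniqueness has been proven for particular kinds of singularities, including polyhedra \cite{KiK}, conic points \cite{IKL}, and limits of collapsing manifolds \cite{KLLY}. Recently, Honda-Lu \cite{HondaLu}, who single out the singular setting as a major question, proved uniqueness for compact $\mathrm{RCD}(K,N)$ spaces whose regular set has a Lipschitz Riemannian structure.

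Each of these results assumes something in advance about the place where the manifold ends: that there is no such place, that it is a smooth hypersurface, that it has a given local model, or that a curvature bound holds across it. In an inverse problem, however, this place is part of the unknown. It could be a crack, a fractal obstacle, a cusp, or the singular set of a limit space. The natural class in which to pose the question is therefore that of all connected Riemannian manifolds, complete or not. To our knowledge, the problem has remained open in this class, even for smooth metrics and the minimal heat kernel.

The purpose of this paper is to solve it. By a \emph{weighted manifold} $(M,g,\mu)$ we mean a connected smooth manifold without boundary, a Riemannian metric $g$ with locally Lipschitz coefficients, and a measure $\mu$ with positive, locally Lipschitz density. We write $d$ for the Riemannian distance and $\overline M$ for the metric completion. A \emph{local boundary condition} is a closed subspace
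\[
H^1_0(M)\subset\cF\subset H^1(M)
\]
which is preserved under multiplication by bounded Lipschitz functions on $(M,d)$. The heat kernel is that of the form $\int|\nabla u|^2\,d\mu$ with domain $\cF$. The choice $\cF=H^1_0(M)$ gives the minimal (Dirichlet) heat kernel and $\cF=H^1(M)$ gives the Neumann heat kernel; mixed conditions are also allowed. A closed set $N\subset M$ is \emph{polar} if it has zero capacity, that is, if $H^1_0(M\setminus N)=H^1_0(M)$. Our main result is as follows.

\begin{theorem}\label{THM:Main}
For $i=1,2$, let $(M_i,g_i,\mu_i)$ be a (possibly incomplete) weighted manifold with a local boundary condition $\cF_i$ and heat kernel $p^i_t$. Suppose that $\phi:U_1\to U_2$ is a homeomorphism between non-empty open sets $U_i\subset M_i$ such that
\[
p^1_t(x,y)=p^2_t(\phi(x),\phi(y)) \quad\text{for all $t>0$ and $x,y\in U_1$.}
\]
Then $\phi$ extends to an isometry $\Psi$ from $\overline M_1$ onto $\overline M_2$. The sets $\Omega_1=M_1\cap\Psi^{-1}(M_2)$ and $\Omega_2=\Psi(\Omega_1)$ are open, connected, and of full measure in $M_1$ and $M_2$, and $\Psi$ carries $\mu_1$ to $\mu_2$ and $\cF_1$ to $\cF_2$. If both heat kernels are minimal, then $M_1\setminus\Omega_1$ and $M_2\setminus\Omega_2$ are polar.
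\end{theorem}

Deleting a polar set does not change the minimal heat kernel, so the theorem identifies exactly what \eqref{Eqn:Data} determines in that case.

The proof starts as in the boundary control method. Since the heat kernel is symmetric, the data form a Gram matrix, and hence they give a unitary map $W:L^2(M_1)\to L^2(M_2)$ that intertwines the two heat flows. One would normally go on to identify a point by its distances to the points of $U$. On an incomplete manifold these distances do not separate points (see Section \ref{Sect:Examples}). Nor can one simply extend $\phi$ along geodesics, since a geodesic may continue in one manifold after it has left the other. We therefore postpone the construction of a point map, and consider instead all pairs of open sets whose $L^2$-spaces correspond under $W$. These pairs form a topology. We show that it restricts to the usual topology on each $M_i$, by an argument that takes place in small interior charts of one manifold at a time and so never meets either boundary. The isometry of the completions is produced only at the end.

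The analytic input is the following form of Varadhan's formula, in which the initial data may change sign.

\begin{theorem}\label{THM:Varadhan}
Let $e^{-tL}$ be the heat semigroup of a weighted manifold $M$ with a local boundary condition. Then, for every $f\in L^2(M)$ and every non-empty open set $V\subset M$,
\[
\limsup_{t\searrow0}\,4t\log\|e^{-tL}f\|_{L^2(V)}=-d(V,\supp f)^2 .
\]
\end{theorem}

For non-negative $f$, formulas of this type hold in great generality \cite{Norris,HinoRamirez}. For general $f$, the theorem is a restatement of finite propagation speed together with Tataru's theorem \cite{Tataru}, and we claim no novelty for it. Since we need it for Lipschitz coefficients, we include a proof, based on the Gaussian transform in time used by Robbiano \cite{Robbiano} and Tataru.

Theorem \ref{THM:Main} applies to any singular space that is the completion of its regular part. Call a metric measure space $(X,d,\mu)$ \emph{almost Riemannian} if $X=\overline M$ for a weighted manifold $(M,g,\mu)$, with $\mu(X\setminus M)=0$ and $\mu$ finite on bounded sets. Its heat kernel is defined by taking $\cF$ to be the closure in $H^1(M)$ of the Lipschitz functions with bounded support.

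\begin{corollary}\label{Cor:Singular}
Let $X_1$ and $X_2$ be almost Riemannian. If their heat kernels correspond under a homeomorphism between non-empty open subsets of their regular parts, then this homeomorphism extends to a measure-preserving isometry from $X_1$ onto $X_2$.
\end{corollary}

In contrast with \cite{HondaLu}, neither compactness nor a curvature bound is required. Indeed, $X_i$ need not be locally compact, and the spectrum need not be discrete. Other standard kinds of local data can also be used.

\begin{corollary}\label{Cor:Data}
Let $M_1$ and $M_2$ be weighted manifolds with smooth metrics and densities, and let $L_1$ and $L_2$ be their non-negative Laplacians, with local boundary conditions. Suppose that $M_1$ and $M_2$ share a non-empty open set $U$ on which the metrics and measures agree. Then the conclusion of Theorem \ref{THM:Main} holds under any one of the following conditions:
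\begin{enumerate}[(a)]
\item $p^1_t=p^2_t$ on $U\times U$ for a single $t>0$;
\item $\cos(t\sqrt{L_1})f=\cos(t\sqrt{L_2})f$ on $U$ for all $t>0$ and all $f\in C_c^\infty(U)$;
\item $L_1^\alpha f=L_2^\alpha f$ on $U$ for a single $\alpha\in(0,1)$ and all $f\in C_c^\infty(U)$.
\end{enumerate}
\end{corollary}

Part (c) is the anisotropic fractional Calder\'on problem, which was solved for closed manifolds in \cite{FGKU} and studied on complete manifolds in \cite{ChoulliOuhabaz}.

\begin{remark}
Two other lines of work are close to ours. Belishev \cite{BelishevSpectrum} recovers a compact manifold from a lattice of subspaces generated by waves, and our topology of pairs is in the same spirit. Arendt-Biegert-ter Elst \cite{ABE} show that manifolds are isometric, under a capacity condition, when their heat semigroups are intertwined by an order isomorphism, and polar sets play the same role there as here. In that work the order structure is part of the hypothesis. Here the main task is to show that the unitary map $W$ comes from a map between points.
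\end{remark}

Section \ref{Sect:Background} fixes notation and recalls the relation between heat and waves. In Section \ref{Sect:Locating} we prove Theorem \ref{THM:Varadhan}, and in Section \ref{Sect:Uniqueness} we prove Theorem \ref{THM:Main} and its corollaries. Section \ref{Sect:Examples} gives examples showing that neither the locality of the boundary condition nor the connectedness of the regular part can be dropped. We close in Section \ref{Sect:Other} with the cases that our method does not reach.

\section{Riemannian background}\label{Sect:Background}

Let $(M,g,\mu)$ be a weighted manifold of dimension $n$. Functions are real-valued, $\|\cdot\|_V$ is the norm of $L^2(V,\mu)$, and $\supp f$ is the essential support of $f$, a closed subset of $M$. The space $H^1(M)$ consists of the $u\in L^2$ with $|\nabla u|\in L^2$, and $H^1_0(M)$ is the closure of the space $\Lip_c(M)$ of compactly supported Lipschitz functions. A function $a$ that is $k$-Lipschitz for $d$ has $|\nabla a|\le k$ almost everywhere. Thus multiplication by a bounded Lipschitz function is continuous on $H^1(M)$, and the spaces $\cF$ named in the introduction are indeed local boundary conditions.

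If $\varrho$ is the density of $\mu$ in a chart, the weighted Laplacian is $\Delta u=\varrho^{-1}\partial_i(\varrho g^{ij}\partial_ju)$. The Christoffel symbols are defined almost everywhere and locally bounded. Hence, for smooth $\ell$, the gradient $\nabla\ell$ is locally Lipschitz, and $\Hess\ell$ and $\Delta\ell$ are locally bounded. We let $L\ge0$ be the self-adjoint operator associated with
\[
\cE(u,v)=\int_M\langle\nabla u,\nabla v\rangle\,d\mu,\qquad u,v\in\cF .
\]
Then $\cF$ is the domain of $\sqrt L$, and $Lu=-\Delta u$ weakly for $u$ in the domain of $L$.

We use standard interior regularity. Weak solutions of divergence-form elliptic equations with Lipschitz coefficients are in $H^2_{\mathrm{loc}}$, and they satisfy Caccioppoli's inequality. For $f\in L^2$, the function $u(t)=e^{-tL}f$ is a weak solution of the heat equation, so by \cite{AronsonSerrin} its H\"older norm on any compact subset of $(0,\infty)\times M$ is at most a multiple of $\|f\|$. Moreover, for fixed $x$ and all small $r$ with $r^2\le t/2$,
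\begin{equation}\label{Eqn:Moser}
|u(t,x)|\le C_x\,r^{-n/2}\sup_{t-r^2\le s\le t}\|u(s)\|_{B(x,r)} .
\end{equation}
It follows that $u(t,x)=\langle f,p_{t,x}\rangle$ for some $p_{t,x}\in L^2$ depending continuously on $(t,x)$. The heat kernel $p_t(x,y)=p_{t,x}(y)$ is then continuous, and
\begin{equation}\label{Eqn:Gram}
e^{-sL}p_{t,x}=p_{s+t,x},\qquad \langle p_{s,x},p_{t,y}\rangle=p_{s+t}(x,y).
\end{equation}

The locality of the boundary condition enters through the following estimate, which is proven by the method of Davies \cite{Davies}.

\begin{lemma}\label{Lem:Davies}
Let $f\in L^2$ be non-zero, let $V$ be a non-empty open set, and let $\delta=d(V,\supp f)$. Then $\|e^{-tL}f\|_V\le e^{-\delta^2/4t}\|f\|$ for all $t>0$.
\end{lemma}

\begin{proof}
For $k\ge0$, let $a=k\min\{d(\cdot,\supp f),\delta\}$ and $u=e^{-tL}f$. Since $e^{2a}u\in\cF$,
\[
\frac{d}{dt}\|e^au\|^2=-2\cE(u,e^{2a}u)=-2\int|\nabla(e^au)|^2\,d\mu+2\int|\nabla a|^2e^{2a}u^2\,d\mu\le2k^2\|e^au\|^2 .
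\]
As $e^af=f$, this gives $e^{k\delta}\|u(t)\|_V\le e^{k^2t}\|f\|$. Now take $k=\delta/2t$.
\end{proof}

Next, let $w(t)=\cos(t\sqrt L)f$, which is even in $t$. We define its arrival times at an open set $V$ and at a point $x$ by
\[
\tau_f(V)=\sup\{T\ge0:\text{$w(t)=0$ a.e.\ on $V$ whenever $|t|<T$}\},\qquad \tau_f(x)=\sup_{V\ni x}\tau_f(V).
\]
The function $\tau_f:M\to[0,\infty]$ is lower semicontinuous, and it vanishes on $\supp f$ because $w(0)=f$. For $\lambda>0$ and $s\in\bR$, the spectral theorem gives
\begin{equation}\label{Eqn:Transform}
v_\lambda(s):=e^{-L/2\lambda}\cosh(s\sqrt L)f=\sqrt{\frac{\lambda}{2\pi}}\int_\bR e^{-\lambda(t-is)^2/2}\,w(t)\,dt .
\end{equation}
This function solves the elliptic equation $Pv_\lambda=0$ on $\bR\times M$, where $P=\partial_s^2+\Delta$.

\begin{lemma}\label{Lem:Wave}
For every finite $T$ with $0\le T\le\tau_f(V)$,
\begin{equation}\label{Eqn:Decay}
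\|v_\lambda(s)\|_V\le e^{\lambda(s^2-T^2)/2}\|f\| .
\end{equation}
Conversely, if $\|v_\lambda(0)\|_V=O(e^{-\lambda T^2/2})$ as $\lambda\to\infty$, then $\tau_f(V)\ge T$. In particular,
\begin{equation}\label{Eqn:HeatWave}
\limsup_{t\searrow0}\,4t\log\|e^{-tL}f\|_V=-\tau_f(V)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{Eqn:Decay} follows from \eqref{Eqn:Transform}, the inequality $\|w(t)\|\le\|f\|$, and the Gaussian tail estimate.

For the converse, fix $h\in L^2(V)$, and let $a=T^2/2$ and $b(r)=(2r)^{-1/2}\langle w(\sqrt{2r}),h\rangle$. By \eqref{Eqn:Transform}, the Laplace transform of $b$ is $O(e^{-a\lambda})$, and hence so is that of $b\mathbf 1_{(0,a)}$. The entire function $\int_0^ae^{\lambda(a-r)}b(r)\,dr$ of $\lambda$ is therefore bounded on the positive axis. It is also bounded on the left half-plane, and it has exponential type. By the Phragm\'en-Lindel\"of principle it is constant, and letting $\lambda\to-\infty$ shows that it is zero. Thus $b=0$ on $(0,a)$, and $\tau_f(V)\ge T$.

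Taking $\lambda=1/2t$ in the two statements gives \eqref{Eqn:HeatWave}.
\end{proof}

\section{Locating the support of the initial data}\label{Sect:Locating}

In this section we show that $\tau_f$ is 1-Lipschitz, so that cancellation cannot delay the arrival of a wave. The argument is local and makes no use of the boundary condition. We give $\bR\times M$ the product metric and measure, so that $P$ is its weighted Laplacian, and we start with a Carleman estimate of the classical kind.

\begin{lemma}\label{Lem:Carleman}
Let $\ell$ be smooth near $x_0\in M$, with $\ell(x_0)=0$ and $\beta=|\nabla\ell(x_0)|>1$, and let $1<b<\beta^2$. For $\eps>0$, set
\[
\Phi(s,x)=\tfrac12(\ell(x)+\eps)^2-\tfrac12bs^2 .
\]
If $\eps$ is small enough, then $(0,x_0)$ has a neighborhood $N$ such that $\|e^{\lambda\Phi}u\|\le\|e^{\lambda\Phi}Pu\|$ for all large $\lambda$ and all $u\in H^2$ with compact support in $N$.
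\end{lemma}

\begin{proof}
Let $X=\nabla\Phi$ and $\eta=(\beta^2-b)/4$. Then $X(0,x_0)=\eps\nabla\ell(x_0)\neq0$, and almost everywhere
\[
\Hess\Phi=d\ell\otimes d\ell-b\,ds\otimes ds+(\ell+\eps)\Hess\ell,\qquad P\Phi=|\nabla\ell|^2-b+(\ell+\eps)\Delta\ell .
\]
Recall that $\Hess\ell$ and $\Delta\ell$ are bounded near $x_0$. Choosing first $\eps$ and then $N$ small, we can arrange that $|X|$ is bounded away from zero on $N$ and that, almost everywhere on $N$ and for all vectors $\xi$,
\begin{equation}\label{Eqn:Convex}
\Hess\Phi(\xi,\xi)\ge-(b+\eta)|\xi|^2,\qquad \Hess\Phi(X,X)\ge(\beta^2-\eta)|X|^2,\qquad |P\Phi-(\beta^2-b)|\le\eta .
\end{equation}

Let $v=e^{\lambda\Phi}u$ and $q=2\beta^2-P\Phi$. Then $e^{\lambda\Phi}Pu=Sv+Av+\lambda qv$, where
\[
Sv=Pv+\lambda^2|X|^2v,\qquad Av=-2\lambda\langle X,\nabla v\rangle-2\beta^2\lambda v .
\]
Integration by parts, which involves only first derivatives of the coefficients, gives
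\[\begin{split}
-2\int Pv\,\langle X,\nabla v\rangle&=\int\big(2\Hess\Phi(\nabla v,\nabla v)-P\Phi\,|\nabla v|^2\big),\\
-2\int|X|^2v\,\langle X,\nabla v\rangle&=\int\big(2\Hess\Phi(X,X)+P\Phi\,|X|^2\big)v^2 .
\end{split}\]
Therefore
\[
\langle Sv,Av\rangle=\lambda\int\big(2\Hess\Phi(\nabla v,\nabla v)+q|\nabla v|^2\big)+\lambda^3\int\big(2\Hess\Phi(X,X)-q|X|^2\big)v^2 .
\]
By \eqref{Eqn:Convex} we have $|q-(\beta^2+b)|\le\eta$, so the two integrands are at least $\eta|\nabla v|^2$ and $\eta|X|^2v^2$, respectively. Since $\|Sv+Av\|^2\ge2\langle Sv,Av\rangle$, we get $\|e^{\lambda\Phi}Pu\|\ge(c\lambda^{3/2}-C\lambda)\|v\|$ with $c>0$, and the lemma follows.
\end{proof}

The Carleman estimate limits the functions that can touch $\tau_f^2$ from below.

\begin{lemma}\label{Lem:Touch}
Let $\ell$ be smooth near $x_0$, with $\ell(x_0)=0$ and $|\nabla\ell(x_0)|>1$. There is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$ and every $f\in L^2$ with $\tau_f(x_0)<\infty$, the function $\tau_f^2-(\ell+\eps)^2$ does not have a local minimum at $x_0$.
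\end{lemma}

\begin{proof}
Replacing $\ell$ by $\ell-|x-x_0|^2$ in a chart turns any such minimum into a strict one. So it suffices to exclude a strict minimum when $\eps$ is small enough for Lemma \ref{Lem:Carleman} to hold, with some fixed $b$. This condition on $\eps$ does not depend on $f$.

Suppose there is a strict minimum, and write $\tau_0=\tau_f(x_0)$. Add a constant to $\Phi$ so that $\Phi(0,x_0)=\tau_0^2/2$. Since $b>1$, after shrinking $N$ the lower semicontinuous function
\[
\Xi(s,x)=\tfrac12\big(\tau_f(x)^2-s^2\big)-\Phi(s,x)
\]
is positive on $N\setminus\{(0,x_0)\}$. Let $\chi\in C_c^\infty(N)$ equal 1 near $(0,x_0)$, and let $K$ be the support of $d\chi$. Then $\Xi>\delta$ on $K$ for some $\delta>0$.

By \eqref{Eqn:Decay}, each point of $K$ has a neighborhood $N'$ with $e^{\lambda\sup_{N'}\Phi}\|v_\lambda\|_{N'}=O(e^{-\lambda\delta})$. By Caccioppoli's inequality, $\nabla v_\lambda$ satisfies the same bound on a smaller neighborhood. We cover $K$ by finitely many of these smaller neighborhoods. Since $P(\chi v_\lambda)=2\langle\nabla\chi,\nabla v_\lambda\rangle+(P\chi)v_\lambda$ is supported in $K$, Lemma \ref{Lem:Carleman} gives
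\[
\|e^{\lambda\Phi}\chi v_\lambda\|=O(e^{-\lambda\delta}).
\]

Near $(0,x_0)$ we have $\chi=1$ and $\Phi\ge(\tau_0^2-\delta)/2$. So the $L^2$-norm of $v_\lambda$ on a neighborhood of this point is $O(e^{-\lambda(\tau_0^2+\delta)/2})$. Caccioppoli's inequality gives the same bound for $\partial_sv_\lambda$ on a smaller neighborhood. By the one-dimensional Sobolev inequality in $s$, it then holds for $\|v_\lambda(0)\|_V$, for some open $V\ni x_0$. Lemma \ref{Lem:Wave} now gives $\tau_0^2\ge\tau_0^2+\delta$, a contradiction.
\end{proof}

From this infinitesimal statement we obtain the Lipschitz bound.

\begin{lemma}\label{Lem:Lipschitz}
For all $f\in L^2$ and $y,z\in M$, we have $\tau_f(y)\le\tau_f(z)+d(y,z)$.
\end{lemma}

\begin{proof}
We first claim that, if $\rho>0$ and $h$ is smooth near $x_0$ with $|\nabla h(x_0)|>1$, then $(\tau_f^2+\rho^2)^{1/2}-h$ does not have a finite local minimum at $x_0$. Suppose it does. Adding a constant to $h$, we may take the minimum to be 0. Then $\tau_f^2\ge h^2-\rho^2$ near $x_0$, with equality at $x_0$. Write $\tau_0=\tau_f(x_0)$.

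If $\tau_0=0$, let $\ell=h-\rho$. For $0<\eps<\rho$, near $x_0$ we have
\[
\tau_f^2\ge\max\{0,\ell^2+2\rho\ell\}\ge\ell^2+2\eps\ell=(\ell+\eps)^2-\eps^2,
\]
with equality at $x_0$. This contradicts Lemma \ref{Lem:Touch}.

If $\tau_0>0$, let $\ell=(h^2-\rho^2)^{1/2}-\tau_0$. Then $|\nabla\ell(x_0)|>1$ and $\tau_f\ge\tau_0+\ell$ near $x_0$. Take $0<\eps<\min\{\eps_0,\tau_0\}$, and let $\sigma=\tau_0-\eps$ and $f'=w(\sigma)$. We have
\[
\cos(t\sqrt L)f'=\tfrac12\big(w(\sigma+t)+w(\sigma-t)\big),
\]
so $\tau_{f'}\ge\tau_f-\sigma\ge\ell+\eps>0$ near $x_0$. Moreover, $\tau_{f'}(x_0)=\eps$. Indeed, otherwise we could choose $T$ with $\eps<T<\min\{\tau_{f'}(x_0),\tau_0\}$. On a small neighborhood of $x_0$, both $\cos(t\sqrt L)f'$ and $w(\sigma-t)$ would vanish for $0\le t\le T$, and hence so would $w(\sigma+t)$. This would give $\tau_0\ge\sigma+T>\tau_0$. Thus $\tau_{f'}^2-(\ell+\eps)^2$ has a local minimum at $x_0$, again contradicting Lemma \ref{Lem:Touch}. This proves the claim.

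Now fix $\kappa>1$. Around any point there are coordinates and $r>0$ such that, on the Euclidean ball of radius $3r$, the Riemannian and Euclidean norms differ by a factor of at most $\kappa$. Let $y$ and $z$ lie in the concentric ball of radius $r$, with $\tau_f(z)<\infty$. Choose a smooth function $\gamma$ on $[0,2r)$ with $\gamma'\ge\kappa^2$, with $\gamma(t)=\kappa^2t$ for $t\le|y-z|$, and with $\gamma(t)\to\infty$ as $t\to2r$. The lower semicontinuous function
\[
x\mapsto(\tau_f(x)^2+\rho^2)^{1/2}+\gamma(|x-y|)
\]
attains a finite minimum on $\{|x-y|<2r\}$. By the claim, it can only do so at $y$. Comparing its values at $y$ and $z$ and letting $\rho\to0$, we get $\tau_f(y)\le\tau_f(z)+\kappa^2|y-z|$. This is trivially true if $\tau_f(z)=\infty$.

For general $y$ and $z$, we cut a curve joining them into pieces that lie in such balls. This shows that $\tau_f(y)$ is at most $\tau_f(z)$ plus $\kappa^3$ times the length of the curve. Letting $\kappa\to1$ completes the proof.
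\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Varadhan}]
We may assume $f\ne0$. Lemma \ref{Lem:Davies} shows that the left-hand side is at most $-d(V,\supp f)^2$. For $y\in V$ and $z\in\supp f$, Lemma \ref{Lem:Lipschitz} gives $\tau_f(V)\le\tau_f(y)\le d(y,z)$. So the opposite inequality follows from \eqref{Eqn:HeatWave}.
\end{proof}

\section{Proving uniqueness}\label{Sect:Uniqueness}

We need one geometric fact, namely that the distances from the points of a ball determine position slightly beyond the ball. Geodesics of a Lipschitz metric can branch, so we prove this by approximation.

\begin{lemma}\label{Lem:Coordinates}
Let $B$ be an open Euclidean ball whose closure lies in a chart of a weighted manifold, and let $x\in\partial B$. Then there are $y_1,\ldots,y_n\in B$ and $c,r>0$ such that
\[
\max_j|d(y_j,z)-d(y_j,z')|\ge c\,d(z,z')\quad\text{for all $z,z'\in B(x,r)$.}
\]
\end{lemma}

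\begin{proof}
After an affine change of coordinates, $x=0$, $g(0)$ is the identity, and $B$ is an ellipsoid. There are linearly independent unit vectors $e_1,\ldots,e_n$ such that $te_j\in B$ for all small $t>0$. Distances between points near $0$ depend only on the metric near $0$. We may therefore assume that $g$ is a globally Lipschitz metric on $\bR^n$, comparable to the Euclidean one. Let $g^k$ be mollifications of $g$, with distances $d^k$. Their Christoffel symbols are bounded uniformly in $k$.

Fix a unit vector $e$ and a small $t$, and take $k$ so large that $|g^k-g|\le t$. Let $|z|\le t^2$, and let $\gamma:[0,\Lambda]\to\bR^n$ be a minimizing unit-speed $g^k$-geodesic from $te$ to $z$. Then $\Lambda=O(t)$, and along $\gamma$ we have $g^k=I+O(t)$ and $\gamma''=O(1)$. Hence
\[
z-te=\Lambda\big(\gamma'(\Lambda)+O(t)\big)\quad\text{and}\quad|\gamma'(\Lambda)|=1+O(t),
\]
so that $\gamma'(\Lambda)=-e+O(t)$. For almost every $z$, the differential of $d^k(te,\cdot)$ at $z$ is $g^k(\gamma'(\Lambda),\cdot)$. Integrating and letting $k\to\infty$, we find that
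\[
\big|d(te,z')-d(te,z)+e\cdot(z'-z)\big|\le Ct|z'-z|\quad\text{for $|z|,|z'|\le t^2$,}
\]
with $C$ independent of $t$. The lemma follows by taking $y_j=te_j$ with $t$ small.
\end{proof}

For the next two lemmas, we assume the hypotheses of Theorem \ref{THM:Main}, and we use subscripts to indicate the manifold.

\begin{lemma}\label{Lem:Unitary}
There is a unitary map $W:L^2(M_1)\to L^2(M_2)$ such that $We^{-tL_1}=e^{-tL_2}W$ and
\begin{equation}\label{Eqn:OnU}
(e^{-tL_2}Wf)(\phi(x))=(e^{-tL_1}f)(x)\quad\text{for all $f\in L^2(M_1)$, $t>0$ and $x\in U_1$.}
\end{equation}
Further, $W\mathbf 1_V=\mathbf 1_{\phi(V)}W$ for every open $V\subset U_1$.
\end{lemma}

\begin{proof}
If $f$ is orthogonal to $p^i_{t,x}$ for all $t>0$ and $x\in U_i$, then $e^{-tL_i}f$ vanishes on $U_i$ for all $t$. Since $M_i$ is connected, Theorem \ref{THM:Varadhan} forces $f=0$. So these vectors span a dense subspace of $L^2(M_i)$. By \eqref{Eqn:Gram}, the rule $Wp^1_{t,x}=p^2_{t,\phi(x)}$ preserves inner products. It therefore extends to a unitary map, which intertwines the semigroups and satisfies \eqref{Eqn:OnU}.

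Suppose that $f$ vanishes on $V$. By \eqref{Eqn:Moser} and Lemma \ref{Lem:Davies}, $(e^{-tL_1}f)(x)\to0$ as $t\searrow0$ for each $x\in V$. Then \eqref{Eqn:OnU} shows that $Wf$ vanishes almost everywhere on $\phi(V)$. The same argument applies to $W^{-1}$. So $W$ maps the functions vanishing on $V$ onto those vanishing on $\phi(V)$, and hence it intertwines the corresponding orthogonal projections.
\end{proof}

Let $Z$ be the disjoint union of $M_1$ and $M_2$, and for $E\subset Z$ write $E_i=E\cap M_i$. We call a Borel set $E\subset Z$ \emph{matched} if
\[
W\mathbf 1_{E_1}=\mathbf 1_{E_2}W .
\]
The matched sets form a $\sigma$-algebra. Since $Z$ is second countable, the matched open sets form a topology $\cT$ on $Z$. Non-empty open sets have positive measure, so every non-empty $V\in\cT$ meets both $M_1$ and $M_2$. For such a $V$, we define $d_V:Z\to[0,\infty)$ by setting $d_V=d_i(V_i,\cdot)$ on $M_i$. The following lemma is the heart of the proof.

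\begin{lemma}\label{Lem:Topology}
For each non-empty $V\in\cT$, the function $d_V$ is continuous with respect to $\cT$. Moreover, for $i=1,2$, the topology $\cT_i=\{V_i:V\in\cT\}$ is the usual topology of $M_i$.
\end{lemma}

\begin{proof}
Since $V$ is matched, $\|e^{-tL_1}f\|_{V_1}=\|e^{-tL_2}Wf\|_{V_2}$ for all $f$ and $t$. By Theorem \ref{THM:Varadhan},
\[
d_1(V_1,\supp f)=d_2(V_2,\supp Wf).
\]
Thus, for each $r>0$, the function $f$ vanishes on $\{d_V<r\}\cap M_1$ if and only if $Wf$ vanishes on $\{d_V<r\}\cap M_2$. So the sets $\{d_V<r\}$ are matched, and hence so is the preimage under $d_V$ of any Borel set. As $d_V$ is continuous in the usual sense, the first assertion follows.

For the second, fix $i$. From here on we work in $M_i$ alone. Let
\[
G=\{x\in M_i:\text{$d_i(x,\cdot)$ is continuous with respect to $\cT_i$}\}.
\]
Uniform limits preserve continuity, so $G$ is closed in the usual topology. For the same reason, $G$ contains every point $x$ that has $\cT_i$-neighborhoods of arbitrarily small diameter, because $x\in V_i$ implies $|d_V-d_i(x,\cdot)|\le\diam V_i$ on $M_i$. In particular, $U_i\subset G$ by Lemma \ref{Lem:Unitary}.

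Suppose that $B\subset G$ is a ball as in Lemma \ref{Lem:Coordinates}, and let $x\in\partial B$. Take $y_1,\ldots,y_n$, $c$ and $r$ from that lemma. The points $x,y_1,\ldots,y_n$ all lie in $G$. Hence, for $z\in B(x,r)$ and $\eta>0$, the set
\[
\big\{z'\in M_i:d_i(x,z')<r,\ |d_i(y_j,z')-d_i(y_j,z)|<\eta\text{ for all $j$}\big\}
\]
is a $\cT_i$-neighborhood of $z$. Its diameter is at most $2\eta/c$, so $z\in G$. Thus $\partial B$ lies in the interior $G^\circ$ of $G$, taken in the usual topology.

If $G^\circ\ne M_i$, then by connectedness $G^\circ$ has a boundary point $p$. Take a chart around $p$ and a point $y\in G^\circ$ close to $p$. The largest open Euclidean ball centered at $y$ and contained in $G^\circ$ has its closure in the chart, and it has a boundary point outside $G^\circ$. This contradicts the previous paragraph. So $G=M_i$, and every open metric ball of $M_i$ belongs to $\cT_i$.
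\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Main}]
We begin by showing that, for non-empty $V,V'\in\cT$,
\begin{equation}\label{Eqn:SameSize}
d_1(V_1,V'_1)=d_2(V_2,V'_2)\quad\text{and}\quad\diam V_1=\diam V_2 .
\end{equation}
The set $\{d_V<r\}\cap V'$ is in $\cT$, so it meets $M_1$ if and only if it meets $M_2$. This is the first equality. For the second, let $y',y''\in V_2$ and $\eta>0$. By Lemma \ref{Lem:Topology}, there are $V',V''\in\cT$, contained in $V$, such that $V'_2\ni y'$ and $V''_2\ni y''$ have diameter less than $\eta$. Then
\[
d_2(y',y'')\le d_2(V_2',V_2'')+2\eta=d_1(V_1',V_1'')+2\eta\le\diam V_1+2\eta .
\]
So $\diam V_2\le\diam V_1$, and the reverse inequality holds by symmetry.

Given $x\in M_1$, choose a decreasing sequence $V^k\in\cT$ with $x\in V^k$ and $\diam V^k_1\to0$. By \eqref{Eqn:SameSize}, the non-empty sets $V_2^k$ shrink to a point $\Psi(x)\in\overline M_2$. The first equality in \eqref{Eqn:SameSize} shows that this point does not depend on the sequence and that $\Psi$ preserves distances. By Lemma \ref{Lem:Unitary}, $\Psi=\phi$ on $U_1$. If $x\in V\in\cT$, we can take $V^k\subset V$, so $\Psi(x)$ lies in the closure of $V_2$. Since $V_2$ can be any non-empty open subset of $M_2$, the image of $\Psi$ is dense. Hence $\Psi$ extends to an isometry from $\overline M_1$ onto $\overline M_2$.

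We use $\Psi$ to identify both completions with a single space $(X,d)$. Each $M_i$ is dense and locally compact, and therefore open in $X$. So $\Omega=M_1\cap M_2$ is open and dense. To see that it is connected, let $x\in M_1$ and choose $r$ so that the ball $B(x,3r)$ of $X$ lies in $M_1$. Any two points of $\Omega\cap B(x,r)$ are joined by a curve in $M_2$ of length less than $2r$. This curve stays in $B(x,3r)$, and hence in $\Omega$. So all points of $\Omega$ near $x$ lie in one component of $\Omega$. This component is a locally constant function of $x\in M_1$, and $M_1$ is connected, so there is only one component.

Next we determine $W$. For $x$ and $V^k$ as above, $d_{V^k}$ converges to $d(x,\cdot)$ on both $M_1$ and $M_2$. By Lemma \ref{Lem:Topology}, this limit is measurable with respect to the $\sigma$-algebra of matched sets. Balls centered in $M_1$ generate the Borel sets of the separable space $X$, so
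\begin{equation}\label{Eqn:Spatial}
W\mathbf 1_{E\cap M_1}=\mathbf 1_{E\cap M_2}W\quad\text{for every Borel set $E\subset X$.}
\end{equation}
In particular, $\mu_1$ and $\mu_2$ have the same null sets as measures on $X$. So both are carried by $\Omega$. Fix a strictly positive $f_0\in L^2(M_1)$ and let $m=(Wf_0)/f_0$ on $\Omega$. By \eqref{Eqn:Spatial}, $Wf=mf$ whenever $f$ is a simple function times $f_0$, and by density this holds for all $f$. Letting $t\searrow0$ in \eqref{Eqn:OnU} shows that $m=1$ on $U_1$.

Since $W$ intertwines $L_1$ and $L_2$, it maps $\cF_1$ onto $\cF_2$ and carries $\cE_1$ to $\cE_2$. Let $\xi\in\Lip_c(\Omega)$, and choose $\zeta\in\Lip_c(\Omega)$ equal to 1 near $\supp\xi$. Then $m\zeta=W\zeta\in\cF_2$, so $m$ is in $H^1$ near $\supp\xi$. By \eqref{Eqn:Spatial}, $W^{-1}\xi$ vanishes outside $\supp\xi$. Hence
\[
\int_\Omega\langle\nabla m,\nabla\xi\rangle_{g_2}\,d\mu_2=\cE_2(W\zeta,\xi)=\cE_1(\zeta,W^{-1}\xi)=0 .
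\]
So $m-1$ is a weak solution of $\Delta_2u=0$ on the connected open set $\Omega\subset M_2$, and it vanishes on a non-empty open subset. Since the coefficients are locally Lipschitz, such a solution vanishes identically \cite[Section 17.2]{Hormander}. Thus $W$ is the identity, which means that $\mu_1=\mu_2$ and $\cF_1=\cF_2$.

Finally, suppose that $\cF_i=H^1_0(M_i)$ for $i=1,2$, and let $u\in\Lip_c(M_1)$. Then $u\in\cF_2$, so there are $u_k\in\Lip_c(M_2)$ converging to $u$ in the common norm of $\cF_1$ and $\cF_2$. Let $\zeta\in\Lip_c(M_1)$ equal 1 on $\supp u$. Extended by zero, it is a bounded Lipschitz function on $X$. So $\zeta u_k\to u$ in the same norm, and $\zeta u_k\in\Lip_c(\Omega)$. Thus $H^1_0(\Omega)=H^1_0(M_1)$, and $M_1\setminus\Omega$ is polar. The same argument applies to $M_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Singular}]
The Lipschitz functions with bounded support contain $\Lip_c(M)$, and they are preserved under multiplication by bounded Lipschitz functions. So their closure is a local boundary condition, and Theorem \ref{THM:Main} applies to the regular parts.
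\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Data}]
In each case we show that $p^1_t=p^2_t$ on $U\times U$ for all $t>0$. For (a), the identity $\partial_t^kp_t^i(x,\cdot)=\Delta^kp^i_t(x,\cdot)$ shows that all time derivatives agree at the given time, and $p_t^i(x,y)$ is real-analytic in $t>0$ by \eqref{Eqn:Gram} and the spectral theorem. For (b), we use \eqref{Eqn:Transform} with $s=0$.

For (c), we follow the argument of \cite{FGKU}. Let $f,h\in C_c^\infty(U)$ have disjoint supports, and let
\[
\psi(t)=\langle e^{-tL_1}f,h\rangle-\langle e^{-tL_2}f,h\rangle .
\]
Replacing $f$ by $\Delta^kf$ replaces $\psi$ by $\psi^{(k)}$. So Lemma \ref{Lem:Davies} gives $|\psi^{(k)}(t)|\le C_ke^{-c/t}$ with $c>0$. Since
\[
\langle L_i^\alpha f,h\rangle=\frac{1}{\Gamma(-\alpha)}\int_0^\infty\langle e^{-tL_i}f,h\rangle\,t^{-1-\alpha}\,dt,
\]
the hypothesis gives $\int_0^\infty\psi^{(k)}(t)\,t^{-1-\alpha}\,dt=0$ for all $k\ge0$. Integrating by parts and setting $s=1/t$, we see that all moments of $s^{\alpha-1}\psi(1/s)$ on $(0,\infty)$ vanish. This function is integrable and decays exponentially, so its Fourier transform is analytic in a strip and has zero Taylor series at the origin. Hence $\psi=0$. So the heat kernels agree off the diagonal of $U\times U$, and by continuity they agree on all of $U\times U$.
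\end{proof}

\section{Sharpness of the hypotheses and explicit examples}\label{Sect:Examples}

We first illustrate why the distances to $U$ do not suffice. Let $M$ be the Euclidean plane with a closed ray removed, in polar coordinates $r>0$ and $|\theta|<\pi$, and let $U$ lie in the quadrant $\{\theta>\pi/2\}$. If $y\in U$ and $z$ lies in the quadrant $\{\theta<-\pi/2\}$, then $d(y,z)=|y|+|z|$. So on an entire quadrant, the distances to $U$ record only $|z|$. In Lemma \ref{Lem:Topology}, this quadrant is reached by working around the tip of the ray in small steps.

Next, Theorem \ref{THM:Main} is false for general self-adjoint realizations of the Laplacian, even on smooth cylinders. Let $h_0$ and $h_1$ be isospectral, non-isometric flat metrics on the 16-dimensional torus $\Sigma$, as constructed by Milnor \cite{Milnor}. Let $J:L^2(\Sigma,h_0)\to L^2(\Sigma,h_1)$ be a unitary map intertwining the two Laplacians. Choose a smooth family of metrics $h_x$, $x\in\bR$, equal to $h_0$ for $x\le1/3$ and to $h_1$ for $x\ge2/3$. We give
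\[
M_1=(-1,1)\times\Sigma\quad\text{and}\quad M_2=(0,2)\times\Sigma
\]
the metric $dx^2+h_x$ and its volume measure, and we impose the non-local boundary conditions
\[
\cF_1=\{u\in H^1(M_1):u(1,\cdot)=Ju(-1,\cdot)\},\qquad \cF_2=\{u\in H^1(M_2):u(2,\cdot)=Ju(0,\cdot)\}.
\]
Define a unitary map by
\[
(Wu)(x,\cdot)=\begin{cases}u(x,\cdot)&\text{for $0<x<1$,}\\ Ju(x-2,\cdot)&\text{for $1<x<2$.}\end{cases}
\]
Comparing traces shows that $W$ maps $\cF_1$ onto $\cF_2$. It preserves the energy, because the metric is a product over $(-1,0)$ and over $(1,2)$. So the two heat kernels agree on $U\times U$, where $U=(0,1)\times\Sigma$.

However, $\overline M_1$ and $\overline M_2$ are not isometric. Each has one boundary component isometric to $(\Sigma,h_0)$ and one isometric to $(\Sigma,h_1)$. The hypersurface at distance 1 from the first of these is isometric to $(\Sigma,h_0)$ in $\overline M_1$ and to $(\Sigma,h_1)$ in $\overline M_2$.

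Finally, the regular part in Corollary \ref{Cor:Singular} must be connected. Let $X_1$ be a closed manifold, and let $B$ be a small closed ball disjoint from $U$. Form $X_2$ by attaching a second copy of $B$ along $\partial B$, giving each copy half of the original measure, and define the energy by closing the Lipschitz functions as before. Exchanging the two copies commutes with the heat flow. The invariant functions are exactly the pullbacks of functions on $X_1$, with the same norm and energy. Functions supported in $U$ are invariant, so the heat kernels of $X_1$ and $X_2$ agree on $U\times U$, although the spaces are not homeomorphic.

\section{The Markovian and non-Lipschitz cases}\label{Sect:Other}

Between local boundary conditions and the example above lie the non-local conditions that still generate a Markov process, such as those obtained by gluing parts of the boundary together. For these, Lemma \ref{Lem:Lipschitz} remains true, but Lemma \ref{Lem:Davies} can fail because heat may take a shortcut through the boundary. We do not know whether two such processes with the same data \eqref{Eqn:Data} must be isomorphic.

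The Lipschitz condition on the metric is the natural limit of the method. Below it, unique continuation can fail for divergence-form operators in dimension three and higher \cite{Miller}. In particular, our results do not settle Gel'fand's problem for general $\mathrm{RCD}$ spaces, whose singular sets can be dense.

It is also essential that $x$ and $y$ range over the same set in \eqref{Eqn:Data}, since this is what makes $W$ unitary. Ylinen \cite{Ylinen} has recently shown that uniqueness fails, even for closed manifolds, when the two variables are confined to disjoint sets.

\end{document}
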